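\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\Im{\textup{Im}}
\def\diag{\textup{diag}}

\begin{document}
\title[Criteria for elementary divisor rings]{A short proof of the C\u{a}lug\u{a}reanu--Pop--Vasiu criteria for elementary divisor rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of C\u{a}lug\u{a}reanu, Pop, and Vasiu that characterizes elementary divisor rings among Hermite rings by units, by factorizations, and by the pre-Schreier property together with weak determinant liftability. The five statements of the theorem are linked in a single cycle. The main shortcut is to apply the pre-Schreier property directly to the entries of a zero determinant lift. Nothing then has to be cancelled, and zero divisors and nilpotents need no separate case. As by-products, we remove hypotheses from two other results of these authors.
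\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative ring with $1$. We write $U(R)$ for its unit group, $N(R)$ for its nilradical, and $J(R)$ for its Jacobson radical. A row or a matrix is \emph{unimodular} if its entries generate the ideal $R$, and $Um(R^n)$ is the set of unimodular rows of length $n$. We call $x,y\in R$ \emph{coprime} if $(x,y)\in Um(R^2)$, i.e., if $x$ is a unit modulo $Ry$. Thus a product is coprime to $y$ iff all its factors are. Matrices $A$ and $B$ are \emph{equivalent} if $B=PAQ$ with $P$ and $Q$ invertible.

Three classes of rings will appear. The ring $R$ is (i) a \emph{Hermite ring} if each pair in $R^2$ is a scalar multiple of a unimodular pair; (ii) an \emph{elementary divisor ring} (\textsl{EDR}) if each rectangular matrix over $R$ is equivalent to a diagonal one in which every diagonal entry divides the next; (iii) a \emph{pre-Schreier ring} if each divisor of a product $yz$ is the product of a divisor of $y$ and a divisor of $z$.

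The following notions are due to C\u{a}lug\u{a}reanu, Pop, and Vasiu (see \cite{CPV1}, Def.\ 1.1, \cite{CPV2}, Def.\ 1.1, and \cite{CPV3}, Def.\ 1.5).

\begin{definition}\label{D1}
\textbf{(1)} A unimodular $A\in\mathbb M_2(R)$ is weakly determinant liftable if it is congruent modulo $R\det(A)$ to a matrix of determinant $0$. It is extendable if it is the upper left block of a matrix in $SL_3(R)$.

\smallskip\textbf{(2)} For $(a,b)\in Um(R^2)$ and $c\in R$, let
$$\upsilon_{a,b,c}:U(R/Rac)\times U(R/Rbc)\rightarrow U(R/Rc)$$
send a pair of units to the product of their reductions modulo $Rc$. If all these maps are onto, $R$ is called a $U_2$ ring.
\end{definition}

Our goal is a simpler proof of their main theorem (see \cite{CPV3}, Thm.\ 1.12).

\begin{theorem}\label{T1}
If $R$ is a Hermite ring, then any one of the five statements below implies the other four.

\medskip\textbf{(1)} $R$ is an \textsl{EDR}.

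\smallskip\textbf{(2)} All unimodular matrices in $\mathbb M_2(R)$ are weakly determinant liftable, and $R/N(R)$ is a pre-Schreier ring.

\smallskip\textbf{(3)} $R$ is a $U_2$ ring.

\smallskip\textbf{(4)} Whenever $(a,b)$ and $(c,d)$ are unimodular, the coset $d+Rc$ contains a product $d_1d_2$ with $d_1$ coprime to $a$ and $d_2$ coprime to $b$.

\smallskip\textbf{(5)} Whenever $a,c,d\in R$ and $c\in 1+Rd$, the coset $d+Rc$ contains a product $d_1d_2$ with $d_1$ coprime to $a$ and $d_2$ coprime to $1-a$.
\end{theorem}

Section \ref{S3} establishes $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1)$ from the two lemmas of Section \ref{S2}. No outside result is used. The same lemmas give two supplements, which are proved in Section \ref{S4} and play no role in the proof of Theorem \ref{T1}.

\begin{corollary}\label{C1}
An arbitrary ring $R$ is a $U_2$ ring in each of the following cases.

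\medskip\textbf{(1)} All upper triangular unimodular matrices in $\mathbb M_2(R)$ are weakly determinant liftable, and $R/I$ is a pre-Schreier ring for some ideal $I\subset J(R)$.

\smallskip\textbf{(2)} All upper triangular unimodular matrices in $\mathbb M_2(R)$ are extendable.
\end{corollary}

Case (1) was known for $I=N(R)=0$ (see \cite{CPV3}, Ex.\ 1.11). Case (2) was known under additional hypotheses, e.g., for integral domains (see \cite{CPV3}, Thm.\ 1.10(2) and (3)). The next criterion was known for B\'ezout domains (see \cite{CPV3}, Crit.\ 1.22).

\begin{criterion}\label{CR1}
A Hermite ring $R$ is an \textsl{EDR} iff for all $a,b,s\in R$ one can find $(e,f)\in Um(R^2)$ with $e$ coprime to $a$ and $be+af$ coprime to $1-a-bs$.
\end{criterion}

The chief saving is in $(2)\Rightarrow(3)$. The proof in \cite{CPV3} starts with reduced rings, for which \cite{CPV2}, Thm.\ 6.1 turns weak determinant liftability into the solvability of a polynomial equation. This amounts to removing a factor $\det(A)$, possibly a zero divisor, from the determinant of the lift. For general $R$, that proof applies $(3)\Rightarrow(1)$ to $R/N(R)$, lifts the \textsl{EDR} property to $R$, and returns to (3) by a second argument, which rests on the theories of extendable and of determinant liftable matrices in \cite{CPV1} and \cite{CPV2}. We leave the factor $\det(A)$ in place and absorb the nilpotent error into a unit. Lemma \ref{L2} then replaces this whole chain. Closing the cycle also makes unnecessary the separate proofs of $(1)\Rightarrow(3)$ and $(5)\Rightarrow(4)$, and no $3\times3$ extension is needed.

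The remaining ingredients come from earlier work, and we prove them again in the form we need. Lemma \ref{L1} is the reduction of Kaplansky and Gillman--Henriksen (see \cite{kap}, Thms.\ 5.1 and 5.2 and \cite{GH}, Thm.\ 6). The equivalence $(1)\Leftrightarrow(4)$ goes back to Shchedryk \cite{shc} for domains and, in a variant, to Roitman for Hermite rings. Our $(5)\Rightarrow(1)$ condenses Roitman's argument (see \cite{roi}, Prop.\ 7 and Thm.\ 9); his paper does not treat statement (2). The pre-Schreier half of $(1)\Rightarrow(2)$ is the argument of \cite{CPV3}, Exs.\ 1.7 and 1.8. The idea of producing units by splitting an off diagonal entry occurs in \cite{roi}, Rm.\ 8 and in \cite{CPV3}, Sect.\ 3; the closest precedent for Lemma \ref{L2} is the proof of \cite{CPV3}, Cor.\ 4.2. Finally, according to the recent preprint \cite{HM}, the statements of Theorem \ref{T1} can fail even for a B\'ezout domain.

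\section{Two lemmas on test matrices}\label{S2}

In this paper a \emph{test matrix} (cf.\ \cite{CPV3}, Sect.\ 2) is a matrix
\begin{equation}\label{E1}
A=\begin{bmatrix} ac & d\\ 0 & bc\end{bmatrix}\quad\text{with}\quad (a,b),(c,d)\in Um(R^2).
\end{equation}
It is unimodular because $Rac+Rbc=Rc$.

\begin{lemma}\label{L1}
Let $R$ be a Hermite ring. If for each test matrix $A$ there is $(p,q)\in R^2$ such that the row $(p,q)A$ is unimodular, then $R$ is an \textsl{EDR}.
\end{lemma}

\begin{proof}
Let $I(v)$ be the ideal generated by the entries of a row $v$; invertible column operations preserve it. Each unimodular pair is the first row of a matrix in $SL_2(R)$. Hence, as $R$ is Hermite, such operations, performed on two columns at a time, bring any row to the form $(*,0,\ldots,0)$.

We claim that for rows $v,w$ of the same length there is $(p,q)\in Um(R^2)$ with $I(pv+qw)=I(v)+I(w)$. After appending a zero column and performing column operations, we may take $w=(0,w_2,0,\ldots,0)$ and then $v=(v_1,v_2,0,\ldots,0)$. Write $(v_1,w_2)=h(a,b)$ and $(h,v_2)=g(c,d)$ with $(a,b),(c,d)\in Um(R^2)$. The first two columns now form $gA$, with $A$ as in (\ref{E1}). If $(p,q)A$ is unimodular, then so is $(p,q)$, and $I(pv+qw)=Rg=I(v)+I(w)$. This proves the claim.

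Given any matrix, apply the claim to its first row and each of the other rows in turn. We get an equivalent matrix whose first row generates the ideal of all entries. Column operations turn this row into $(e,0,\ldots,0)$, with $e$ dividing every entry, and row operations clear the rest of the first column. Induction on the number of rows, applied to the remaining block, finishes the proof.
\end{proof}

\begin{lemma}\label{L2}
Let $R$ be any ring, let $A$ be as in (\ref{E1}), and let $\bar R:=R/\bigl(R\det(A)+J(R)\bigr)$. If in $\bar R$ the element $d$ is the product of a divisor of $bc$ and a divisor of $ac$, then $d+Rc\in\Im(\upsilon_{a,b,c})$.
\end{lemma}

\begin{proof}
Lift the two factors, in this order, to $d_1,d_2\in R$. As $\det(A)\in Rac$, the ideal $Rd_1+Rac+J(R)$ contains $ac$, $d$, and $bc$, so it is $R$. Hence $d_1$ is coprime to $ac$. By symmetry, $d_2$ is coprime to $bc$. As $\det(A)\in Rc$, there is $j\in J(R)$ with
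$$d_1d_2\equiv d+j\equiv d(1+d'j)\pmod{Rc},$$
where $d'$ is an inverse of $d$ modulo $Rc$. Since $u:=1+d'j\in U(R)$, we obtain $d+Rc=\upsilon_{a,b,c}(u^{-1}d_1+Rac,\,d_2+Rbc)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We begin with $(1)\Rightarrow(2)$. Let $r\in R$ and let $C\in\mathbb M_2(R)$ be a matrix whose reduction modulo $Rr$ is unimodular of determinant $0$. Write $C=P\,\diag(e,ef)\,Q$ with $P,Q\in GL_2(R)$. Modulo $Rr$, the element $e$ is a unit and $e^2f$ vanishes, so $f\in Rr$. Thus $C$ is congruent modulo $Rr$ to $P\,\diag(e,0)\,Q$, which has determinant $0$. For $C$ unimodular and $r=\det(C)$, this is weak determinant liftability.

Next let $x$ divide $yz$ in $R/N(R)$, say $xw=yz$. The matrix $\left[\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right]$ lifts to $R$, so it is equivalent over $R/N(R)$ to some $\diag(e,ef)$. Here $e^2f=0$, and hence $ef=0$ because $R/N(R)$ is reduced. The matrix is therefore a column $(l_1,l_2)^T$ times a row $(m_1,m_2)$. So $x=l_1m_1$, where $l_1$ divides $y=l_1m_2$ and $m_1$ divides $z=l_2m_1$.

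\smallskip
For $(2)\Rightarrow(3)$, let $(a,b)\in Um(R^2)$, $c\in R$, and $d+Rc\in U(R/Rc)$. The test matrix $A$ of (\ref{E1}) is congruent modulo $R\det(A)$ to a matrix $\left[\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right]$ with $yz=xw$. In the pre-Schreier ring $R/N(R)$, the element $y$ is thus the product of a divisor of $w$ and a divisor of $x$. In the further quotient $\bar R$, the elements $y,w,x$ become $d,bc,ac$. Lemma \ref{L2} gives $d+Rc\in\Im(\upsilon_{a,b,c})$.

\smallskip
For $(3)\Rightarrow(4)$, let $(d_1,d_2)$ represent a preimage of $d+Rc$ under $\upsilon_{a,b,c}$. Also $(4)\Rightarrow(5)$, since (5) is a special case of (4).

\smallskip
For $(5)\Rightarrow(1)$, let $A$ be as in (\ref{E1}). Choose $a',b',c'\in R$ with $aa'+bb'=1$ and $cc'\in1+Rd$. Statement (5) for the triple $(aa',cc',d)$ gives $d_1d_2\in d+Rc$ with $d_1$ coprime to $a$ and $d_2$ coprime to $b$. Both $d_1$ and $d_2$ are coprime to $c$, because $d$ is. Let $p$ be an inverse of $d_2$ modulo $Rbc$. Then $pd-d_1\in Rc=Rac+Rbc$, so $pd+qbc\equiv d_1\pmod{Rac}$ for some $q\in R$. Consequently
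\begin{equation}\label{E2}
p\text{ is coprime to }bc\qquad\text{and}\qquad pd+qbc\text{ is coprime to }ac.
\end{equation}
Write $(p,q)=g(p_0,q_0)$ with $(p_0,q_0)\in Um(R^2)$. Coprimality passes to divisors, so (\ref{E2}) holds for $(p_0,q_0)$ too. Now $p_0$ is coprime to $q_0bc$, hence to $p_0d+q_0bc$. Therefore $(p_0,q_0)A=(p_0ac,\,p_0d+q_0bc)$ is unimodular, and Lemma \ref{L1} shows that $R$ is an \textsl{EDR}.

This proves Theorem \ref{T1}.\qed

\begin{remark}\normalfont\label{R1}
The cycle also covers the two variants announced in the abstract of \cite{CPV3}. The surjectivity of all the maps $\upsilon_{a,1-a,c}$ follows from (3) and implies (5). In (2), weak determinant liftability may be replaced by the condition that, for each $r\in R$, all unimodular matrices of determinant $0$ in $\mathbb M_2(R/Rr)$ have lifts of determinant $0$ in $\mathbb M_2(R)$. Indeed, we derived this condition from (1) and obtained weak determinant liftability as a special case of it.
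\end{remark}

\section{Proofs of Corollary \ref{C1} and Criterion \ref{CR1}}\label{S4}

The proof of $(2)\Rightarrow(3)$ did not use the Hermite property, and it used only the inclusion $N(R)\subset J(R)$ about the ideal $N(R)$. So it also proves Corollary \ref{C1}(1).

For Corollary \ref{C1}(2), let the test matrix $A$ of (\ref{E1}) be the upper left block of $A^+\in SL_3(R)$, and let $(q_{ij})$ be the inverse of $A^+$. Each of $A^+$ and $(q_{ij})$ is the adjugate of the other. Hence $q_{33}=\det(A)$, and modulo $R\det(A)$ we have
$$ac\equiv-q_{23}q_{32},\qquad d\equiv q_{13}q_{32},\qquad bc\equiv-q_{13}q_{31}.$$
Lemma \ref{L2} applies, and Corollary \ref{C1} follows.\qed

\smallskip
We turn to Criterion \ref{CR1}. For $c:=1-a-bs$, its three coprimality conditions on $(e,f)$ say exactly that both $e$ and $c$ are coprime to $be+af$, i.e., that the row
$$(e,f)\begin{bmatrix}c&b\\0&a\end{bmatrix}=(ec,\,be+af)$$
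is unimodular. If $R$ is an \textsl{EDR}, the displayed unimodular matrix equals $P\,\diag(1,*)\,Q$ with $P,Q\in GL_2(R)$, and we take for $(e,f)$ the first row of $P^{-1}$.

Conversely, let $A=\left[\begin{smallmatrix}\alpha&d\\0&\beta\end{smallmatrix}\right]$ be a test matrix and write $\alpha x+ds+\beta z=1$. The hypothesis for the triple $(\beta z,d,s)$ gives a unimodular row $(e\alpha x,\,de+\beta zf)$. Then $(e,zf)A=(e\alpha,\,de+\beta zf)$ is unimodular as well. By Lemma \ref{L1}, $R$ is an \textsl{EDR}, which proves Criterion \ref{CR1}.\qed

\end{document}
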